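\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\LL{{\mathbb L}}
\def\HH{{\mathbb H}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\begin{document}
\title[Elliptic Calogero--Moser systems]{On the elliptic Calogero--Moser and Ruijsenaars--Schneider systems and their global Birkhoff coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the elliptic Calogero--Moser system and the elliptic Ruijsenaars--Schneider system, with any number of particles, admit global real analytic Birkhoff coordinates. For the former, the second differences of the frequencies are shown to agree with the actions up to a bounded error. As an application we construct invariant tori with prescribed frequencies, in particular tori filled with periodic solutions of any given period.
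\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper is about two systems of $N\ge2$ repelling particles on $\T=\R/2\pi\Z$: the elliptic Calogero--Moser system,
\begin{equation}\tag{CM}
H=\frac12\sum_j p_j^2+g^2\sum_{j<l}\wp(x_{jl})\,,\qquad g>0\,,
\end{equation}
and its relativistic version, the elliptic Ruijsenaars--Schneider system,
\begin{equation}\tag{RS}
H=\sum_j\cosh(p_j)\prod_{l\ne j}f(x_{jl})\,,\quad f(x):=\Big|\frac{\vartheta(x+ig)}{\vartheta(x)}\Big|\,,\quad 0<g<2h\,.
\end{equation}
Here $x_{jl}:=x_j-x_l$, $\wp$ is the Weierstrass function of the lattice $\LL:=2\pi\Z+2ih\Z$ with $h>0$, and
$$
\vartheta(x):=\sin\frac x2\,\prod_{m\ge1}(1-q^me^{ix})(1-q^me^{-ix})\,,\qquad q:=e^{-2h}.
$$
The phase space is $\widetilde M:=\{x_1<\dots<x_N<x_1+2\pi\}\times\R^N$, with $\{x_j,p_l\}=\delta_{jl}$ and $\dot F=\{F,H\}$. We set $P:=\sum_j p_j$ and mostly work on the center of mass phase space
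$$
M:=\Big\{(x,p)\in\widetilde M\ \Big|\ \sum_j x_j=0,\ P=0\Big\}\,.
$$
The systems go back to \cite{Cal}, \cite{Mos}, \cite{RS}, and the lectures \cite{R99} give an account of their history. Both are Liouville integrable. Their commuting integrals are the coefficients of the characteristic polynomial of a Lax matrix $L(z)$ (\cite{Kr}, \cite{R87}), which we call the {\em spectral invariants}.

We address three questions: the existence of global action-angle variables, the dependence of the frequencies on the actions, and the construction of solutions with prescribed frequencies.

\medskip
\noindent
{\bf Birkhoff coordinates.} For the rational, hyperbolic and trigonometric degenerations of (CM) and (RS), global action-angle maps were constructed by Ruijsenaars (\cite{R88}, \cite{R95}). To the best of our knowledge, the elliptic case with $N\ge3$ has remained open. Our main result settles it.

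\begin{theorem}\label{Birkhoff}
For (CM) and for (RS), and for all values of $N$, $h$, $g$ as above, there is a real analytic diffeomorphism
$$
\Phi:M\to\C^{N-1},\quad m\mapsto(\zeta_n(m))_{1\le n\le N-1}\,,
$$
with the following properties.\\
(B1) $\{\zeta_n,\zeta_l\}=0$ and $\{\zeta_n,\overline\zeta_l\}=i\delta_{nl}$.\\
(B2) $H$ and all spectral invariants are real analytic functions of the actions $I_n:=|\zeta_n|^2$ alone. Hence the solutions are given by $\zeta_n(t)=e^{i\omega_nt}\zeta_n(0)$, where $\omega_n:=\partial H/\partial I_n$.\\
(B3) $I_n$ is the integral \eqref{def action} over the $n$th spectral gap of $L$. The common level sets of the spectral invariants are exactly the tori
$$
\mathrm{Iso}(I):=\{m\in M\,|\ |\zeta_n(m)|^2=I_n\ \forall\,n\}\,,\qquad I\in\R_{\ge0}^{N-1}.
$$
\end{theorem}

\noindent
{\bf Addendum to Theorem \ref{Birkhoff}.} {\em Together with $\frac1N\sum_jx_j$ and $P$, the $\zeta_n$ are global canonical coordinates on $\widetilde M$, and there $H$ depends only on $P$ and the actions.}

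\begin{remark}
(i) The equations of motion were integrated in theta functions of a generic spectral curve by Krichever \cite{Kr} and Krichever $\&$ Zabrodin \cite{KZ}. Local actions are known to be periods on this curve (cf. \cite{KP}). Theorem \ref{Birkhoff} adds the global picture in the real phase space: every level set is a single torus, there is no monodromy, all singularities are elliptic, and one chart covers all of them.\\
(ii) The closest results we know of are those of Ruijsenaars \cite{R95} for the trigonometric systems and of Henrici $\&$ Kappeler \cite{HK} for the periodic Toda lattice. Both concern limiting cases of the elliptic systems.
\end{remark}

\noindent
{\bf Frequencies.} For the Benjamin--Ono equation on $\T$, G\'erard $\&$ Kappeler $\&$ Topalov \cite{GKT} observed that the actions can be read off from the second differences of the frequencies. They used this to prescribe the frequencies of solutions. We show that for (CM) such a relation holds up to a bounded error. Set
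$$
\Delta_n:=2\omega_n-\omega_{n-1}-\omega_{n+1}\,,\qquad 1\le n\le N-1\,,\qquad \omega_0:=\omega_N:=0\,.
$$

\begin{theorem}\label{frequencies}
For (CM) there is a constant $C_0=C_0(N,h,g)$ so that
$$
|\Delta_n(I)-I_n|\le C_0\,,\qquad\forall\,I\in\R^{N-1}_{\ge0}\,,\ \forall\,n\,.
$$
If all actions are positive, then $\Delta_n(I)>0$ for all $n$.
\end{theorem}

\begin{remark}
For the trigonometric system one has $\Delta_n=I_n+g$ (cf. \cite{R95}). We do not prove that $H$ is a convex function of the actions, nor that $I\mapsto\omega$ is one-to-one. We also make no claim of this kind about the frequencies of (RS).
\end{remark}

In Section \ref{applications} we deduce that all frequency vectors in a translated cone occur, and that (CM) is nondegenerate in the sense of Kolmogorov.

\medskip
\noindent
{\bf Method of proof.} The first step has an analogue in \cite{GK}, \cite{GKT}. There the shift $S=e^{ix}$ and the Lax operator satisfy $S^*L_uS=L_u+1$. This identity orders the spectrum, and the resulting gaps are the actions. Here the unitary matrix $S:=\diag(e^{ix_j})$ conjugates $L(z)$ into $L(z+2ih)$, up to adding $g$ or multiplying by $e^g$. In Section \ref{gaps} we combine this with a positivity property to show that $L$ has a band spectrum like that of Hill's operator. The actions are then defined by a formula of the type of Flaschka $\&$ McLaughlin \cite{FM}.

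In \cite{GK}, and in the recent work \cite{Bad} on a continuum Calogero--Sutherland model, Birkhoff coordinates are obtained from an explicit inverse spectral theory. We do without one. In Section \ref{coordinates} we show directly that the actions generate $2\pi$-periodic flows, by an argument in the spirit of the factorization method \cite{RST}. The resulting torus action is then linearized by averaging a Liouville vector field. Averaging over such an action is used locally in \cite{KuP}, and this last step is related to the classification of toric manifolds (cf. \cite{KL}). Theorem \ref{frequencies} is proved in Section \ref{action to frequency}. The Lax pairs that we need are verified in Appendix \ref{Lax pairs}.

\section{Spectral gaps and actions}\label{gaps}

In this section we describe the spectrum of the Lax matrix and define the actions. Let
$$
E:=\frac{\vartheta'}{\vartheta}\,,\qquad \phi(x,z):=\frac{\vartheta'(0)\,\vartheta(x+z)}{\vartheta(x)\,\vartheta(z)}\,.
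$$
Both functions are $2\pi$-periodic in each variable, $E$ is odd, and $\phi(x,z)=\phi(z,x)=-\phi(-x,-z)$. We use the following classical formulas (cf. \cite{We}, \cite{R87}):
\begin{gather}
\phi(x,z+2ih)=e^{-ix}\phi(x,z)\,,\qquad E(z+2ih)=E(z)-i\,,\label{quasi}\\
\phi(x,z)=x^{-1}+E(z)+O(x)\,,\qquad \phi(x,z)\phi(-x,z)=\wp(z)-\wp(x)\,,\label{local}\\
\phi(x,z)\phi(y,z)=\phi(x+y,z)\big(E(x)+E(y)\big)-\partial_z\phi(x+y,z)\,,\label{Fay}\\
i\phi(x,z)=\sum_{r\in\Z}\frac{e^{irx}}{1-e^{iz}q^r}\,,\qquad 0<\im x<2h\,,\label{Kronecker}
\end{gather}
and Frobenius' formula for a determinant of order $r$,
\begin{equation}\label{Frobenius}
\det\big(\phi(x_j-y_l,z)\big)=\vartheta'(0)^r\,\frac{\vartheta\big(z+\sum_j(x_j-y_j)\big)}{\vartheta(z)}\,
\frac{\prod_{j<l}\vartheta(x_j-x_l)\vartheta(y_l-y_j)}{\prod_{j,l}\vartheta(x_j-y_l)}\,.
\end{equation}
For an $N\times N$ matrix $Q$, define the matrix $Q\star z$ by
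$$
(Q\star z)_{jl}:=Q_{jl}\,\phi(x_{jl},z)\quad(j\ne l)\,,\qquad (Q\star z)_{jj}:=Q_{jj}E(z)\,.
$$
The Lax matrix $L$, a vector $w\in\R^N$, and a function $\chi$ are defined as follows:
\begin{align*}
&\text{(CM)}&& L(z):=\diag(p_j)+ig\,(ww^T)\star z\,,&& w_j:=1\,,&&\chi(\mu):=\mu\,,\\
&\text{(RS)}&& L(z)_{jl}:=iw_jw_l\,\phi(x_{jl}+ig,z)\,,&& w_j:=\Big(e^{p_j}\prod_{l\ne j}f(x_{jl})\Big)^{\frac12},&&\chi(\mu):=e^\mu .
\end{align*}
In both cases $L$ is $2\pi$-periodic and has simple poles on $\LL$. Its residue at $0$ is a constant multiple of $ww^T$. By \eqref{quasi} we have the {\em shift identity}
\begin{equation}\label{shift}
L(z+2ih)=\begin{cases}S^{-1}L(z)S+g&\text{for (CM)},\\ e^gS^{-1}L(z)S&\text{for (RS)}.\end{cases}
\end{equation}
It is convenient to set
$$
\cL(k):=L(\pi+2ihk)\,,\qquad F(k,\lambda):=\det\big(\cL(k)-\chi(\lambda+gk)\big)\,,\qquad k_*:=\frac{i\pi}{2h}\,.
$$
By \eqref{shift}, the zeros of $F(\cdot,\lambda)$ and their multiplicities are $1$-periodic.

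\begin{lemma}\label{basic}
(i) $\cL(\bar k)=\cL(k)^*$ and $\cL(k+2k_*)=\cL(k)$. In the strip $|\im k|\le\pi/2h$ the poles are $\pm k_*+\Z$, and the residue at $k_*$ is a positive multiple of $ww^T$.\\
(ii) $\im\cL(k)>0$ for $0<\im k<\pi/2h$, and $\cL'(k)>0$ for real $k$. For (RS), also $\cL(k)>0$ for real $k$.\\
(iii) $H$ is a function of the eigenvalues $\chi(\mu_j)$ of $\cL(0)$, continuous in $(\mu_j)\in\R^N$, and $\sum_j\mu_j-P$ is constant. Moreover $H$ is proper on $M$.
\end{lemma}

\begin{proof}
(i) follows from the definitions.

(ii) Let $c_r(k):=(1+e^{-2h(k+r)})^{-1}$. By \eqref{Kronecker} and \eqref{local},
\begin{align*}
\cL(k)&=\cL(0)+g\sum_{r\in\Z}\big(c_r(k)-c_r(0)\big)(S^rw)(S^rw)^*&&\text{for (CM)},\\
\cL(k)&=\sum_{r\in\Z}e^{-rg}c_r(k)\,(S^rw)(S^rw)^*&&\text{for (RS)}.
\end{align*}
The vectors $S^rw$ span $\C^N$, and each $c_r$ has the positivity properties claimed for $\cL$.

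(iii) For (CM), put $e(k):=igE(\pi+2ihk)-gk$, an odd $1$-periodic function. By \eqref{local},
\begin{equation}\label{traces}
\tr(\cL(k)-gk)=P+Ne(k)\,,\qquad \tr(\cL(k)-gk)^2=2H+2Pe(k)+c(k)\,,
\end{equation}
where $c(k)$ does not depend on $(x,p)$. For (RS), \eqref{Frobenius} shows that the sum of the principal minors of $\cL(0)$ of order $r$ is a nonzero constant times
$$
H_r:=\sum_{|J|=r}\ \prod_{j\in J}\Big(e^{p_j}\prod_{l\notin J}f(x_{jl})\Big)\,,
$$
and one has $H_N=e^P$ and $2H=H_1+H_{N-1}/H_N$. Finally, $H$ is proper on $M$ because $\wp$ and $\log f$ are bounded below on $\R$ and tend to $+\infty$ at $2\pi\Z$.
\end{proof}

For real $k$, write the eigenvalues of $\cL(k)$ as $\chi(\lambda_j(k)+gk)$ with $\lambda_1(k)\le\dots\le\lambda_N(k)$. The functions $\lambda_j$ are continuous and $1$-periodic. We call $\sigma_j:=\lambda_j(\R)$ the $j$th {\em band} and set $\sigma:=\bigcup_j\sigma_j$. Let
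$$
\beta:=\frac{\pi g}{2h}\,,\qquad \delta:=\beta\ \text{ for (CM)}\,,\qquad \delta:=\min(\beta,\pi-\beta)\ \text{ for (RS)}\,.
$$

\begin{proposition}\label{bands}
For $|\im\lambda|<\delta$, the function $F(\cdot,\lambda)$ has exactly two zeros modulo $1$ in the strip $|\im k|<\pi/2h$, counted with multiplicity. Furthermore:\\
(i) If $\lambda\in\sigma$, both zeros are real. If $\lambda\notin\sigma$, one of them has negative imaginary part. The other one, $k_+(\lambda)$, satisfies
$$
\im k_+(\lambda)>\max\big(0,-g^{-1}\im\lambda\big)\,.
$$
(ii) Each band has a length in $(0,g]$, and $\max\sigma_n\le\min\sigma_{n+1}$. At an interior point of a band, the two zeros are distinct and simple.
\end{proposition}

\begin{proof}
On the lines $\im k=\pm\pi/2h$, the matrix $\cL(k)$ is Hermitian while $\chi(\lambda+gk)$ is not real. So $F$ has no zeros there. The residue of $F$ at $k_*$ is a nonzero multiple of the determinant of $\cL-\chi(\lambda+gk_*)$ compressed to $w^\perp$, evaluated at $k_*$. The compression of $\cL$ is Hermitian at $k_*$, so this residue does not vanish. The same holds at $-k_*$ by symmetry. Hence no zero can enter or leave the strip, and the number of zeros modulo $1$ is independent of $\lambda$.

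To count them, let $\lambda\to+\infty$ along the real axis. Then all zeros approach the poles. Near $k_*$, exactly one eigenvalue $\Lambda(k)$ of $\cL(k)$ is unbounded, and $1/\Lambda$ has a simple zero at $k_*$. By Rouch\'e's theorem, $\Lambda(k)=\chi(\lambda+gk)$ has exactly one solution near $k_*$. The right hand side has positive imaginary part there. On the other hand, Lemma \ref{basic} gives $\im\cL(k)\le0$ for $k$ near $k_*$ with $\im k\ge\pi/2h$. So the solution lies inside the strip. Its complex conjugate is the only zero near $-k_*$. Thus there are two zeros, one in each half of the strip.

(i) There is a real zero if and only if $\lambda\in\sigma$. In that case the second zero is real as well, by symmetry. The set $\{|\im\lambda|<\delta\}\setminus\sigma$ is connected, so on it there is always one zero in each half of the strip. By Lemma \ref{basic}(ii), $\im\chi(\lambda+gk_+)>0$, and hence $\im(\lambda+gk_+)>0$.

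(ii) The multiplicity of a real zero $k$ is at least the number of indices $j$ with $\lambda_j(k)=\lambda$. So at most two pairs $(k\bmod1,j)$ satisfy $\lambda_j(k)=\lambda$. In particular, $\lambda_j$ is not constant. An interior point of $\sigma_j$ is attained by $\lambda_j$ at least twice per period. It therefore gives two simple zeros and lies in no other band. Finally, $\lambda_j(k)+gk$ is increasing by Lemma \ref{basic}(ii), so $\sigma_j$ has length at most $g$.
\end{proof}

For $1\le n\le N-1$, we define the $n$th {\em gap} $\gamma_n:=(\max\sigma_n,\min\sigma_{n+1})$ and the $n$th {\em action}
\begin{equation}\label{def action}
I_n:=\frac{2h}{\pi}\int_{\gamma_n}\im k_+(\lambda)\,d\lambda\ \ge0\,.
\end{equation}
It vanishes if and only if $\gamma_n$ is empty. It is determined by the spectral invariants, and it is unchanged when a constant is added to all $x_j$ or to all $p_j$. Hence its Hamiltonian vector field, once shown to exist, is tangent to $M$.

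To write $I_n$ as a contour integral, choose a holomorphic lift $k(\lambda)\in\C$ of $k_+$ on $\{0<\im\lambda<\delta\}$. It extends continuously to $\R$ and is real on $\sigma$. Reflect it across the interiors of $\sigma_n$ and $\sigma_{n+1}$. This gives a single valued holomorphic function on
$$
\mathcal A_n:=\{0<|\im\lambda|<\delta\}\cup\mathring\sigma_n\cup\mathring\sigma_{n+1}\,,
$$
whose value at each $\lambda$ is a simple zero of $F(\cdot,\lambda)$. Let $\Gamma\subset\mathcal A_n$ be a counterclockwise smooth Jordan curve, crossing $\R$ once in $\mathring\sigma_n$ and once in $\mathring\sigma_{n+1}$, and avoiding the zeros of $k'$. For $\lambda$ near $\Gamma$ put
\begin{equation}\label{cycle}
z_0(\lambda):=\pi+2ihk(\lambda)\notin\LL\,,\qquad \mu(\lambda):=\lambda+gk(\lambda)\,.
\end{equation}
Since $\partial_\lambda F=-k'\partial_kF\ne0$, the number $\chi(\mu)$ is an algebraically simple eigenvalue of $L(z_0)$. We write $d\mu$ for the differential of $\mu$ with respect to $m=(x,p)$, at fixed $z_0$.

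\begin{lemma}\label{actions}
$I_n$ is real analytic on $\widetilde M$, and
\begin{equation}\label{differential}
dI_n=-\frac1{2\pi}\oint_\Gamma d\mu\ z_0'(\lambda)\,d\lambda\,.
\end{equation}
Furthermore, $\sum_nI_n$ is proper on $M$.
\end{lemma}

\begin{proof}
Shrinking $\Gamma$ onto the real axis yields
$$
I_n=-\frac{h}{\pi i}\oint_\Gamma k(\lambda)\,d\lambda\,.
$$
The simple zero $k(\lambda)$ continues analytically in $m$, uniformly for $\lambda\in\Gamma$. For nearby real $m$, the curve $\Gamma$ still crosses $\R$ in the interiors of the same two bands. The continued zero cannot become real off the real axis, so it remains the branch described above. Hence the formula persists and $I_n$ is analytic. The differential of $k$ at fixed $\lambda$ is $-k'(\lambda)\,d\mu$, which gives \eqref{differential}.

Let $t\in\gamma_n$ be at distance at least $\delta$ from $\sigma$. Then $\im k_+$ is positive and harmonic on the disc $|\lambda-t|<\delta$, and it exceeds $\delta/2g$ at $t-i\delta/2$. By Harnack's inequality, $\im k_+(t)\ge\delta/6g$. So a bound on the actions bounds the gaps, and hence the diameter of $\sigma$. By Lemma \ref{basic}(iii), on $M$ it then bounds the numbers $\lambda_j(0)$, and hence the proper function $H$.
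\end{proof}

\section{Birkhoff coordinates}\label{coordinates}

This section contains the proof of Theorem \ref{Birkhoff}. We first show that the actions generate a torus action, and then linearize it. The starting point is the following Lax pair, proved in Appendix \ref{Lax pairs}.

\begin{lemma}\label{Lax}
Let $z_0\notin\LL$, and let $\chi(\mu)$ be an algebraically simple eigenvalue of $L(z_0)$ with spectral projector $\Pi$. Denote by a dot the derivative along the complex Hamiltonian vector field of $\mu$. Then $\dot x_j=\Pi_{jj}$ and
$$
\dot L(z)=[B(z),L(z)]\,,\qquad B(z):=\Pi\star(z-z_0)+D\,,
$$
where $D$ is the diagonal matrix, independent of $z$, determined by $B(0)w=\dot w$.
\end{lemma}

The matrix $B$ is $2\pi$-periodic, and by \eqref{quasi},
\begin{equation}\label{shift B}
B(z+2ih)=S^{-1}B(z)S-i\diag(\dot x_j)\,.
\end{equation}
Its poles are simple and lie on $z_0+\LL$. The residue at $z\in z_0+2ihr+2\pi\Z$ is $S^{-r}\Pi S^r$. By \eqref{shift}, this is the spectral projector of $L(z)$ for the eigenvalue $\chi(\mu+rg)$.

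Let $X_n$ be the Hamiltonian vector field of $I_n$. Write $B(z;\lambda)$ for the matrix of Lemma \ref{Lax} associated with \eqref{cycle}. By \eqref{differential}, along $X_n$ we have
\begin{equation}\label{Lax action}
\dot L(z)=[A_\Gamma(z),L(z)]\,,\qquad A_\Gamma(z):=-\frac1{2\pi}\oint_\Gamma B(z;\lambda)\,z_0'(\lambda)\,d\lambda\,.
\end{equation}
The matrix $A_\Gamma$ is holomorphic off the closed, nowhere dense set $Z_\Gamma:=z_0(\Gamma)+\LL$. It is $2\pi$-periodic and satisfies \eqref{shift B}, the dot now referring to $X_n$.

\begin{proposition}\label{periodic}
The flows of $X_1,\dots,X_{N-1}$ on $M$ are complete, commute, preserve the spectral invariants, and are $2\pi$-periodic.
\end{proposition}

\begin{proof}
By \eqref{Lax action}, $X_n$ annihilates the characteristic polynomial of $L(z)$ for a dense set of $z$, and hence for all $z$. So $H$ and all $I_l$ are conserved. Consequently the flows are complete and commute.

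Fix a trajectory of $X_n$, and indicate the time by an index $t$. The curve $\Gamma$ and the functions $z_0(\lambda)$, $\mu(\lambda)$ can be taken independent of $t$. For $z\notin Z_\Gamma$, solve
$$
\partial_tU_\Gamma(t,z)=A_{\Gamma,t}(z)\,U_\Gamma(t,z)\,,\qquad U_\Gamma(0,z)=\mathrm{Id}\,.
$$
Then $U_\Gamma$ is invertible, holomorphic and $2\pi$-periodic in $z$. By \eqref{Lax action} and \eqref{shift B},
\begin{equation}\label{U}
L_t(z)\,U_\Gamma(t,z)=U_\Gamma(t,z)\,L_0(z)\,,\qquad U_\Gamma(t,z+2ih)=S_t^{-1}U_\Gamma(t,z)S_0\,.
\end{equation}

We claim that $U_\Gamma(2\pi,\cdot)$ extends to an entire function. Given $z_1\in Z_\Gamma$, the points $\lambda$ with $z_0(\lambda)\in z_1+\LL$ are isolated. So we can deform $\Gamma$ slightly into a curve $\Gamma'$ with $z_1\notin Z_{\Gamma'}$. For $z\notin Z_\Gamma\cup Z_{\Gamma'}\cup\LL$, the residue theorem gives
$$
A_{\Gamma,t}(z)-A_{\Gamma',t}(z)=iN_t\,,
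$$
where $N_t$ is a combination, with integer coefficients, of spectral projectors of $L_t(z)$. Neither the coefficients nor the corresponding eigenvalues depend on $t$. By \eqref{U} for $\Gamma'$, it follows that $N_t=U_{\Gamma'}N_0U_{\Gamma'}^{-1}$. Therefore
$$
U_\Gamma(t,z)=U_{\Gamma'}(t,z)\,e^{itN_0},
$$
since both sides solve the same initial value problem. As $e^{2\pi iN_0}=\mathrm{Id}$, the function $U_\Gamma(2\pi,\cdot)$ agrees with $U_{\Gamma'}(2\pi,\cdot)$ on a dense set. The latter is holomorphic near $z_1$, which proves the claim.

Since $S_t$ is unitary, the norm of $U_\Gamma(2\pi,\cdot)$ is $\LL$-periodic. By Liouville's theorem, $U_\Gamma(2\pi,\cdot)$ is a constant invertible matrix $U$. Now \eqref{U} reads
$$
S_{2\pi}U=US_0\,,\qquad L_{2\pi}(z)U=UL_0(z)\,.
$$
The first identity shows that the sets $\{x_j(2\pi)\}+2\pi\Z$ and $\{x_j(0)\}+2\pi\Z$ coincide. Their increasing enumerations differ by a shift of the index by some $r\in\Z$. Such a shift changes $\sum_jx_j$ by $2\pi r$, so $r=0$. Thus $x(2\pi)=x(0)$, and $U$ is diagonal. Comparing the diagonal entries in the second identity then gives $p(2\pi)=p(0)$.
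\end{proof}

We thus obtain a real analytic Hamiltonian action $R_\theta$, $\theta\in\T^{N-1}$, on $M$. Let $m_0\in M$ be the point with $p=0$ and $x_{j+1}-x_j=2\pi/N$.

\begin{lemma}\label{equilibrium}
All actions vanish at $m_0$. There are linear coordinates $\ell_1,\dots,\ell_{N-1}:T_{m_0}M\to\C$ which satisfy the relations (B1), and for which
$$
I_n(m_0+\xi)=|\ell_n(\xi)|^2+O(|\xi|^3)\,.
$$
\end{lemma}

\begin{proof}
At $m_0$, the matrices $\cL(k)$ are circulant. They have the orthogonal eigenvectors $v_r:=(e^{irx_j})_j$, $r\in\Z/N\Z$, each defined up to a scalar. By \eqref{shift}, the eigenvalue on $v_r$ is $\chi(a(k+r)+gk)$, for one real analytic $N$-periodic function $a$. So $\sigma=a(\R)$ is an interval, and $I_n(m_0)=0$. Since $I_n\ge0$, also $X_n(m_0)=0$.

Let $\lambda_n^*$ be the common endpoint of $\sigma_n$ and $\sigma_{n+1}$. It lies in the interior of $a(\R)$, so $a$ takes this value at two points which are distinct modulo $N$. By Proposition \ref{bands} there are no further such points, and $a'\ne0$ at both. The two points are congruent modulo $1$, since otherwise $\lambda_n^*$ would be interior to a band. Write them as $k_n+r$ and $k_n+r'$, with $r\not\equiv r'\bmod N$ and $a'(k_n+r)>0$.

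Near $\lambda_n^*$ we can then take $k(\lambda)=a^{-1}(\lambda)-r$, with the local inverse at $k_n+r$. This function is holomorphic at $\lambda_n^*$, and the associated projector $\Pi$ is the constant orthogonal projector $\Pi_r$ onto $v_r$. Let $z_n:=\pi+2ihk_n$. For each index $l$, let $A_l$ be the matrix \eqref{Lax action} for $X_l$, formed with a small circle around $\lambda_l^*$.

At $m_0$, the residue theorem gives $A_n(z_n)=i\Pi_r$. For $l\ne n$, the matrix $A_l(z_n)$ is either $0$ or $i\Pi_{r''}$, where $a(k_n+r'')=\lambda_l^*\ne\lambda_n^*$. In particular $r''\not\equiv r,r'$. Now define
$$
\ell_n(\xi):=v_r^*\,dL(z_n)[\xi]\,v_{r'}\,,\qquad\xi\in T_{m_0}M\,.
$$
Differentiating \eqref{Lax action} at $m_0$ yields
$$
dL\big[dX_l[\xi]\big]=\big[A_l,dL[\xi]\big]+\big[dA_l[\xi],L\big]\,.
$$
The vectors $v_r$ and $v_{r'}$ belong to the same eigenvalue of the Hermitian matrix $L(z_n)$. So the last commutator does not contribute to $\ell_n$, and
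$$
\ell_n\circ dX_l=i\delta_{nl}\,\ell_n\,.
$$
Moreover $\ell_n\ne0$. Indeed, if $\xi$ is a variation $\xi_j$ of the momenta $p_j$ only, with $\sum_j\xi_j=0$, then $\ell_n(\xi)$ is a nonzero constant times $\sum_j\xi_je^{i(r'-r)x_j}$.

Thus $\ell_n$ and $\overline\ell_n$ are eigenvectors of the linearized torus action, with the $2(N-1)$ distinct characters $e^{\pm i\theta_n}$. So they are coordinates. By invariance of the symplectic form, the only nonzero brackets among them are $\{\ell_n,\overline\ell_n\}$. The quadratic part of $I_n$ generates the rotation of $\ell_n$, so it is a nonzero multiple of $|\ell_n|^2$. The multiple is positive because $I_n\ge0$. Rescale $\ell_n$ to make it $1$. Then $\{\ell_n,|\ell_n|^2\}=i\ell_n$ gives $\{\ell_n,\overline\ell_n\}=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Birkhoff} and its Addendum]
The phase space $M$ is a convex open subset of a symplectic vector space, with constant symplectic form $\Omega$. The vector field $Y_0(m):=m-m_0$ satisfies $\mathrm{Lie}_{Y_0}\Omega=2\Omega$. Its average with respect to the Haar probability measure,
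$$
Y:=\int_{\T^{N-1}}R_\theta^*Y_0\,d\theta\,,
$$
is real analytic and commutes with every $X_n$. It satisfies
$$
\mathrm{Lie}_Y\Omega=2\Omega\,,\qquad Y(m)=m-m_0+O(|m-m_0|^2)\,.
$$
Applying $\mathrm{Lie}_Y$ to $\iota_{X_n}\Omega=dI_n$ gives $d(YI_n)=2\,dI_n$. Evaluating at $m_0$, we get $YI_n=2I_n$. Since $J:=\sum_nI_n$ is proper, the flow $\varphi_t$ of $Y$ is complete, and $I_n\circ\varphi_t=e^{2t}I_n$.

Next we show that $\varphi_{-t}(m)\to m_0$ as $t\to+\infty$, for every $m\in M$. By Lemma \ref{equilibrium}, for small $\varepsilon>0$ the component $W$ of $\{J<\varepsilon\}$ containing $m_0$ is a small neighborhood of $m_0$. So the claim holds on $W$. Let $W'$ be the union of the other components. Both $W$ and $W'$ are invariant under $\varphi_{-t}$ for $t\ge0$, and every backward orbit enters one of them. Thus $M$ is the disjoint union of the open sets $\bigcup_t\varphi_t(W)$ and $\bigcup_t\varphi_t(W')$. Since $M$ is connected, $W'$ is empty.

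On a small complex ball around $m_0$ we have $|\varphi_{-t}(m)-m_0|\le Ce^{-t}|m-m_0|$ for $t\ge0$. Hence the time derivative of $e^t(\varphi_{-t}(m)-m_0)$ is $O(e^{-t}|m-m_0|^2)$ there. It follows that
$$
\Psi(m):=\lim_{t\to+\infty}e^t\big(\varphi_{-t}(m)-m_0\big)
$$
exists on all of $M$, is real analytic, and satisfies $d\Psi(m_0)=\mathrm{Id}$ and $\Psi\circ\varphi_t=e^t\Psi$. By the last two properties, $\Psi$ is a diffeomorphism near $m_0$, and then from $M$ onto $T_{m_0}M$. It is symplectic, being a limit of symplectic maps. Finally,
$$
I_n(m)=\lim_{t\to+\infty}e^{2t}I_n(\varphi_{-t}(m))=|\ell_n(\Psi(m))|^2.
$$
So the functions $\zeta_n:=\ell_n\circ\Psi$ define a real analytic diffeomorphism $\Phi$, with (B1) and $|\zeta_n|^2=I_n$.

In these coordinates, $R_\theta$ multiplies $\zeta_n$ by $e^{i\theta_n}$. By Proposition \ref{periodic}, $H$ and the spectral invariants are invariant under $R_\theta$. Their restrictions to real $\zeta$ are analytic and even in each variable. Hence they are analytic functions of $I$, up to the boundary of $\R_{\ge0}^{N-1}$. This is (B2). Conversely, the spectral invariants determine $I$ through \eqref{def action}, which gives (B3).

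The Addendum follows because $L$ is unchanged when a constant is added to all $x_j$, while adding a constant to all $p_j$ only translates $\lambda$.
\end{proof}

\section{Action to frequency map}\label{action to frequency}

We now prove Theorem \ref{frequencies}. Throughout this section the system is (CM), and constants depend only on $N$, $h$, $g$. We work on $\widetilde M$, where $H=P^2/2N+H|_M(I)$.

Let $\nu$ be the density of states, defined by $\int u\,d\nu:=\sum_j\int_0^1u(\lambda_j(k))\,dk$. By \eqref{traces},
\begin{equation}\label{moments}
\int t\,d\nu(t)=P\,,\qquad \frac12\int t^2\,d\nu(t)=H+\mathrm{const}\,.
\end{equation}
Introduce the half plane $\HH:=\{\im\lambda>-\beta\}$ and the kernel
$$
K(\lambda):=\frac h{\pi^2}\log\Big|1+\frac{2i\beta}{\lambda}\Big|\,.
$$
For real $t$, the function $K(\cdot-t)$ is $2h/\pi$ times the Green function of $\HH$ with pole $t$. On $\R$, the kernel $K$ is even and positive, with Fourier transform
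\begin{equation}\label{K hat}
\widehat K(\xi)=\frac h\pi\,\frac{1-e^{-2\beta|\xi|}}{|\xi|}\,,\qquad \widehat K(0)=g\,.
\end{equation}
The next lemma is a Thouless type formula. The resulting equation \eqref{Bethe} is a classical counterpart of Sutherland's asymptotic Bethe ansatz (cf. \cite{Su}).

\begin{lemma}\label{Thouless}
The function $V:=K*\nu$ is continuous on $\HH$. It equals $1$ on $\sigma$ and $1-\frac{2h}\pi\im k_+$ on the gaps.
\end{lemma}

\begin{proof}
For any $\lambda\in\HH\setminus\sigma$, the function $F(\cdot,\lambda)$ has no zeros on the lines $\im k=0$ and $\im k=\pi/2h$, and its residue at $k_*$ is nonzero. So, as in the proof of Proposition \ref{bands}, $k_+$ is defined on all of $\HH\setminus\sigma$ and satisfies the inequality stated there.

Let $\widetilde V:=1-\frac{2h}\pi\im k_+$, extended by $1$ on $\sigma$. It is continuous on $\HH$, harmonic off $\sigma$, and
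$$
0<\widetilde V\le\min(1,\,1+\beta^{-1}\im\lambda)\,.
$$
So $\widetilde V$ is bounded, superharmonic, and vanishes on $\partial\HH$. It is therefore the Green potential of its Riesz measure, which has no atoms.

Near an interior point of a band, the two zeros $k_1(\lambda)$, $k_2(\lambda)$ are holomorphic, and they can be labeled so that $k_1'>0>k_2'$ on $\R$. Then $k_+=k_1$ above the real axis and $k_+=k_2$ below it. Hence the Laplacian of $\im k_+$ is $(|k_1'|+|k_2'|)\,dt=d\nu$. This shows $\widetilde V=K*\nu$.
\end{proof}

Let $\Theta(t):=\int_0^tK$, an odd function with $|\Theta|\le g/2$. The derivative of $t-(\Theta*\nu)(t)$ is $1-V$, which vanishes on the bands. So there are real numbers $a_j$ with
\begin{equation}\label{Bethe}
\lambda_j(k)-\sum_l\int_0^1\Theta\big(\lambda_j(k)-\lambda_l(k')\big)\,dk'=a_j\,,\qquad\forall\,k\in\R\,.
\end{equation}
By Lemma \ref{Thouless}, \eqref{moments}, and the oddness of $\Theta$,
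$$
a_{n+1}-a_n=I_n\,,\qquad \sum_ja_j=P\,.
$$
So we may view $H$ as a function of $(a_j)$. The derivatives $u_j:=\partial H/\partial a_j$ equal $P/N+\omega_{j-1}-\omega_j$, and hence
\begin{equation}\label{Delta}
\Delta_n=u_{n+1}-u_n\,.
\end{equation}

\begin{lemma}\label{charges}
Assume that all actions are positive. For each $j$ there is a signed measure $\rho_j$ on $\sigma$ with
$$
\int d\rho_j=1\,,\qquad \int t\,d\rho_j(t)=u_j\,,
$$
whose potential $\psi_j:=K*\rho_j$ is continuous and equals $\delta_{jl}$ on $\sigma_l$.
\end{lemma}

\begin{proof}
The bands are disjoint, so the $\lambda_l(k)$ are analytic in $k$ and in the phase point. By Theorem \ref{Birkhoff}, there is a tangent vector $\partial$ to $\widetilde M$ with $\partial a_l=\delta_{jl}$ for all $l$. Define $\rho_j$ by
$$
\int u\,d\rho_j:=\sum_l\int_0^1u(\lambda_l(k))\,\partial\lambda_l(k)\,dk\,.
$$
Applying $\partial$ to \eqref{moments} gives the two moments.

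Next apply $\partial$ to \eqref{Bethe}. We may differentiate under the integral sign, because the $\lambda_l$ are analytic and nonconstant, so that the logarithmic singularities are uniformly integrable. We obtain
$$
\big(1-V(\lambda_l(k))\big)\,\partial\lambda_l(k)+\psi_j(\lambda_l(k))=\delta_{jl}\,,
$$
and the first term vanishes. Finally, $|\rho_j|\le c\,\nu$ for some $c>0$. The potentials $K*(c\nu\pm\rho_j)$ are lower semicontinuous and their sum is continuous. So both are continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frequencies}]
By continuity we may assume that all actions are positive.

{\em Step 1: the bound.} Pick $t_j\in\sigma_j$. By the maximum principle, $\psi_j$ lies between $0$ and the harmonic measure of $[t_j-g,t_j+g]$ in $\HH$. Hence
$$
0\le\psi_j(t)\le C\big(1+(t-t_j)^2\big)^{-1},\qquad\forall\,t\in\R\,.
$$
By \eqref{K hat}, $1/\widehat K(\xi)=\frac\pi{2h}(|\xi|+\xi\coth\beta\xi)$. So any $\eta\in C_c^\infty(\R)$ can be written as $\eta=K*\tau$ with $|\tau(t)|\le C_\eta(1+t^2)^{-1}$. Consequently, for $r\in\Z$,
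\begin{equation}\label{test}
\Big|\int\eta(t-t_j-r)\,d\rho_j(t)\Big|=\Big|\int\tau(t-t_j-r)\,\psi_j(t)\,dt\Big|\le\frac{C'_\eta}{1+r^2}\,.
\end{equation}
Fix $\eta$ with $\sum_r\eta(t-r)=1$, and put $\tilde\eta(t):=t\eta(t)$. Then
$$
u_j-t_j=\sum_{r\in\Z}\int\big(r\,\eta+\tilde\eta\big)(t-t_j-r)\,d\rho_j(t)\,.
$$
By \eqref{test}, each term is bounded by a constant. The number of nonzero terms is bounded as well, because $\sigma$ consists of $N$ intervals of length at most $g$. Thus $|u_j-t_j|\le C$. By \eqref{Bethe}, $|t_j-a_j|\le Ng/2$. In view of \eqref{Delta}, this proves $|\Delta_n-I_n|\le C_0$.

{\em Step 2: the sign.} By Step 1, $\Delta_n>0$ when $I_n$ is large. Since $\R^{N-1}_{>0}$ is connected, it suffices to show that $\Delta_n\ne0$.

Let $\psi:=\psi_{n+1}-\psi_n$. It vanishes on $\partial\HH$, at infinity, and on all bands other than $\sigma_n$ and $\sigma_{n+1}$. By the maximum principle, every component of $\{\psi>0\}$ contains $\sigma_{n+1}$, and every component of $\{\psi<0\}$ contains $\sigma_n$. So both sets are connected.

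The measure $\rho_{n+1}-\rho_n$ has total mass $0$ and first moment $\Delta_n$. Hence the normal derivative of $\psi$ has integral $0$ over $\partial\HH$, and near infinity
$$
\psi(\lambda)=\sum_{r\ge2}c_r\im\,(\lambda+i\beta)^{-r},\qquad c_r\in\R\,,
$$
where $c_2$ is a nonzero multiple of $\Delta_n$.

Suppose that $c_2=0$. As $\psi\not\equiv0$, the leading term has $r\ge3$. So there are three half lines in $\HH$, tending to infinity in consecutive directions, on which $\psi$ has alternating signs. Say that $\psi>0$ on the outer two, the other case being symmetric. Joining them inside $\{\psi>0\}$, we obtain a Jordan curve through $\infty$ which separates the middle half line from $\partial\HH$. It then separates the whole connected set $\{\psi<0\}$ from $\partial\HH$. So the inner normal derivative of $\psi$ on $\partial\HH$ is nonnegative. Since its integral is $0$, it vanishes identically. By unique continuation $\psi\equiv0$, a contradiction.
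\end{proof}

\section{Applications}\label{applications}

\noindent
{\bf Long time behaviour.} By Theorem \ref{Birkhoff}, every solution of (CM) or (RS) in $M$ is quasiperiodic, including those on singular level sets. Its frequencies are the $\omega_n$ belonging to the open gaps. Every torus $\mathrm{Iso}(I)$ is Lyapunov stable, because the actions are conserved and form a proper map. For each $n$, the set $\{\zeta_l=0\ \forall\,l\ne n\}$ is an invariant analytic plane of one gap solutions. It continues the $n$th normal mode at $m_0$ to all energies.

\smallskip
\noindent
{\bf Periodic and quasiperiodic solutions.} As in \cite[Section 3]{GKT}, information on the second differences allows us to prescribe the frequencies.

\begin{theorem}\label{prescribed}
For (CM) the following holds.\\
(i) The map $\R^{N-1}_{\ge0}\to\R^{N-1}$, $I\mapsto\omega(I)$, is proper. Any $\omega^*\in\R^{N-1}$ with $2\omega_n^*-\omega^*_{n-1}-\omega^*_{n+1}>C_0$ for all $n$, where $\omega^*_0=\omega^*_N=0$, is the frequency vector of an invariant torus of dimension $N-1$.\\
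(ii) For any $T>0$, there are infinitely many invariant tori of dimension $N-1$ on which every solution is $T$-periodic.\\
(iii) The determinant $\det(\partial^2H/\partial I_n\partial I_l)$ is nonzero on an open dense set of full measure. Periodic orbits are dense in $M$, and almost every orbit is dense in a torus of dimension $N-1$.
\end{theorem}

\begin{proof}
(i) The linear map $\omega\mapsto(\Delta_n)_n$ is invertible, so properness follows from Theorem \ref{frequencies}. Let $\Delta^*$ be the vector of second differences $2\omega_n^*-\omega^*_{n-1}-\omega^*_{n+1}$. The cube $\Delta^*+[-C_0,C_0]^{N-1}$ lies in $\R_{>0}^{N-1}$. By Theorem \ref{frequencies}, the map $I\mapsto\Delta^*+I-\Delta(I)$ sends this cube into itself. By Brouwer's theorem it has a fixed point $I$, and then $\omega(I)=\omega^*$.

(ii) Apply (i) to $\omega_n^*=\frac{2\pi r}{T}\,n(N-n)$, where $r$ is an integer with $4\pi r/T>C_0$.

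(iii) By (i), the range of $\omega$ has positive measure. By Sard's theorem, the determinant is not identically zero. Being real analytic, it is nonzero on an open dense set of full measure. On this set $\omega$ is a local diffeomorphism. The remaining claims follow because rational vectors are dense in $\R^{N-1}$ and almost all vectors have rationally independent components.
\end{proof}

\begin{remark}
Item (iii) is Kolmogorov's nondegeneracy condition. It thus holds for (CM) near almost every invariant torus, for all values of $N$, $h$, $g$.
\end{remark}

\appendix

\section{Lax pairs}\label{Lax pairs}

Here we prove Lemma \ref{Lax}. Lax pairs of this kind are encoded in the dynamical $r$-matrices of \cite{Sk} and \cite{NKSR}. We verify directly the form that we need.

Write $\Lambda:=\chi(\mu)$. Unless another argument is shown, $L$ and $\phi$ are evaluated at $z_0$. From $\chi'(\mu)\,d\mu=\tr(\Pi\,dL)$ we get $\dot x_j=\partial_{p_j}\mu=\Pi_{jj}$ for both systems.

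\smallskip
{\em Step 1: $w^TB(0)=-\dot w^T$.} Since $B(0)w=\dot w$ and $\phi(x,-z_0)=-\phi(-x,z_0)$, the claim is equivalent to
\begin{equation}\label{T}
\frac{2\dot w_j}{w_j}=T_j^+-T_j^-\,,\quad T_j^+:=\sum_{l\ne j}\frac{w_l}{w_j}\Pi_{lj}\phi(x_{jl})\,,\quad T_j^-:=\sum_{l\ne j}\frac{w_l}{w_j}\Pi_{jl}\phi(x_{lj})\,.
\end{equation}
For (CM), $\dot w=0$ and $ig(T_j^+-T_j^-)=[L,\Pi]_{jj}=0$.

For (RS), introduce
$$
L^x_{jl}:=iw_jw_l\,\partial_x\phi(x_{jl}+ig)\,,\qquad \kappa(x):=E(x+ig)+E(x-ig)-2E(x)\,,
$$
so that $\kappa=2(\log f)'$ is odd. The derivative of $\mu$ in $x_j$ at fixed $w$ is $\Lambda^{-1}[L^x,\Pi]_{jj}$, and its derivative in $\log w_l^2$ at fixed $x$ is $\Pi_{ll}$. Hence
$$
\dot p_j=-\Lambda^{-1}[L^x,\Pi]_{jj}-\frac12\sum_{l\ne j}\kappa(x_{jl})(\Pi_{jj}+\Pi_{ll})\,,
$$
and therefore
\begin{equation}\label{w dot}
\frac{2\dot w_j}{w_j}=\dot p_j+\frac12\sum_{l\ne j}\kappa(x_{jl})(\Pi_{jj}-\Pi_{ll})
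=-\Lambda^{-1}[L^x,\Pi]_{jj}-\sum_{l\ne j}\kappa(x_{jl})\Pi_{ll}\,.
\end{equation}
To compute $T_j^-$, insert $\Lambda\Pi_{jl}=\sum_rL_{jr}\Pi_{rl}$ and use \eqref{Fay}. With $L':=\partial_zL$, this gives
$$
\Lambda T_j^-=\sum_{l\ne j}\sum_r\Pi_{rl}\Big(L_{lr}\big(E(x_{lj})+E(x_{jr}+ig)\big)-L'_{lr}\Big)\,.
$$
In the last two of the three terms, add and subtract the contribution of $l=j$. By the definition of $\phi$, we have $\phi\,E(x)-\partial_z\phi=\phi\,E(z)-\partial_x\phi$. We obtain
$$
T_j^-=\sum_{l\ne j}\Pi_{ll}E(x_{lj})+\sum_r\Pi_{rr}E(x_{jr}+ig)+\Lambda^{-1}(L^x\Pi)_{jj}-c_j\,,
$$
where $c_j:=\Lambda^{-1}\tr(\Pi L')+\Pi_{jj}E(z_0)$. In the same way, starting from $\Lambda\Pi_{lj}=\sum_r\Pi_{lr}L_{rj}$,
$$
T_j^+=\sum_{l\ne j}\Pi_{ll}E(x_{jl})+\sum_r\Pi_{rr}E(x_{rj}+ig)+\Lambda^{-1}(\Pi L^x)_{jj}-c_j\,.
$$
The difference $T_j^+-T_j^-$ is the right hand side of \eqref{w dot}. This proves \eqref{T}.

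\smallskip
{\em Step 2: Liouville's theorem.} Let $\Xi(z):=\dot L(z)-[B(z),L(z)]$. It is $2\pi$-periodic. By \eqref{shift}, \eqref{shift B}, and $\dot S=i\diag(\dot x_j)S$,
$$
\Xi(z+2ih)=\epsilon\,S^{-1}\Xi(z)S\,,
$$
with $\epsilon=1$ for (CM) and $\epsilon=e^g$ for (RS). The residue of $\Xi$ at $z_0$ is $-[\Pi,L(z_0)]=0$. Its residue at $0$ is a multiple of
$$
\dot ww^T+w\dot w^T-[B(0),ww^T]\,,
$$
which vanishes by Step 1. So $\Xi$ is entire.

The coefficient of $e^{irz}$ in the Fourier series of $\Xi_{jl}$ can be nonzero only if $q^r=\epsilon\,e^{-ix_{jl}}$. This is impossible for $j\ne l$. For (RS) it is also impossible for $j=l$, since $0<g<2h$. This completes the proof for (RS).

\smallskip
{\em Step 3: the diagonal for (CM).} We have
\begin{multline*}
[B(z),L(z)]_{jj}=ig\sum_{l\ne j}\Big(\Pi_{lj}\,\phi(x_{jl},z)\phi(x_{jl},z_0-z)\\
-\Pi_{jl}\,\phi(x_{lj},z)\phi(x_{lj},z_0-z)\Big)\,.
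\end{multline*}
By \eqref{Fay}, with the roles of the two arguments of $\phi$ exchanged, this equals
$$
\big(E(z)+E(z_0-z)\big)[L,\Pi]_{jj}-ig\sum_{l\ne j}\big(\Pi_{lj}\,\partial_x\phi(x_{jl})-\Pi_{jl}\,\partial_x\phi(x_{lj})\big)\,.
$$
The first term vanishes. The second one is $-\partial_{x_j}\mu=\dot p_j=\dot L_{jj}(z)$. Hence $\Xi=0$. \qed

\end{document}
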